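# Incommensurate edges in periodic media: dissolution of embedded edge states and asymptotic completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a flat interface between two periodic media, in dimension two or three, that contains no lattice vector. The energies considered lie inside the bulk bands, where a commensurate interface can guide waves robustly. For incommensurate domain walls in honeycomb media, Amenoagbadji and Weinstein derived an effective Dirac operator with a dense set of embedded eigenvalues, and asked what becomes of them. We prove that generically none survives. For every incommensurate orientation, a generic interface potential and almost every offset, the spectrum in the bulk bands is purely absolutely continuous and the wave operators are complete. Thus every state with energy in these bands radiates entirely into the bulk. There is no small parameter and no Diophantine condition, and the generic potential may be analytic and arbitrarily small. The proof combines a sum rule, a von Neumann dimension count, and an exact form of the Fermi golden rule that does not require isolated eigenvalues. For lattice surface models, two coupling constants can replace the generic potential.

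## 1. Introduction

Two periodic media, with Hamiltonians $H^+$ and $H^-$, are joined across a line in $\mathbb R^2$ or a plane in $\mathbb R^3$, called the *edge*. Put
$$\Sigma=\operatorname{spec}H^+\cup\operatorname{spec}H^-.$$
A wave with energy outside $\Sigma$ cannot enter either bulk, so it stays near the edge. This article concerns energies inside $\Sigma$.

If the structure is periodic along the edge, the parallel quasi-momentum is conserved. A state with energy in $\Sigma$ can then remain bound, because no bulk wave shares both its energy and its parallel quasi-momentum. Such states come from isolated eigenvalues of Floquet fibers and persist under small perturbations [DS, FLW, DW].

Along an *incommensurate* edge, the momenta that the medium can transfer form a dense set, and this protection is lost. It is nevertheless hard to prove that the states decay. The would-be eigenvalues are dense, and their couplings to the continuum have no positive lower bound. We show that, for a generic edge potential, they all decay.

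### 1.1. Mathematical framework

Write $x=(y,t)\in\mathbb R^{d-1}\times\mathbb R$, with the edge at $t=0$. We consider
$$H^W_\theta=-\nabla\cdot A(\theta+x,t)\nabla+V(\theta+x,t)+\chi(t)^2W(\theta+x,t).\tag{1.1}$$
The *offset* $\theta$ lies in a torus $\mathbb T$ and records the position of the media relative to the edge. If both media have the same lattice $\Lambda$, then $\mathbb T=\mathbb R^d/\Lambda$. The coefficients $A,V$ tend to those of $H^\pm$ as $t\to\pm\infty$. The weight $\chi>0$ decays, so $\chi^2W$ is a potential attached to the edge, with the same quasiperiodicity as the edge itself.

The model of Amenoagbadji and Weinstein [AW] has $d=2$, a honeycomb potential $V$, and
$$A(\theta,t)=I-\delta\,\kappa(\delta c_rt)\,a(\theta)\,\sigma_2.\tag{1.2}$$
Here $\kappa$ is a domain wall function and $c_r>0$ depends on the irrational slope $r$. They define edge states as eigenfunctions of an augmented operator. Up to unitary equivalence and a rescaling of the parallel quasi-momentum $k$, it is the case $W=0$ of
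$$H^W_{{\rm aug},k}=-\nabla^{(k)}\cdot A\,\nabla^{(k)}+V+\chi^2W\quad\text{on }L^2(\mathbb T\times\mathbb R),\qquad \nabla^{(k)}=\nabla_\theta+(ik,\partial_t).\tag{1.3}$$

For small $\delta$, they approximate its resolvent near the Dirac energy by that of an infinite direct sum $\mathcal D^\delta$ of Dirac operators. Some eigenvalues of $\mathcal D^\delta$ lie in the bulk gap, and [AW] announces that these give true edge states for Diophantine slopes. The others form a dense set embedded in the continuous spectrum. The following problem is left open there.

**Question.** What do the embedded eigenvalues of $\mathcal D^\delta$ become in the spectra of the augmented operator and of the physical edge operator?

### 1.2. Main contributions

**Asymptotic completeness.** Theorem 3.1 states that, for generic $W$ and almost every $\theta$, every state of $H^W_\theta$ with energy in $\Sigma$ is a scattering state of the bulks, in both the past and the future. In particular, $\Sigma$ carries no eigenvalues, no singular continuous spectrum and no guided waves. Here "generic" holds both in the sense of Baire category and with probability one for random series. The edge may be strong or weak, and the two lattices may differ.

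**The embedded eigenvalues dissolve.** For the same $W$ and almost every $k$, the operator $H^W_{{\rm aug},k}$ is purely absolutely continuous in $\Sigma$ (Corollary 3.2). This answers the Question for generic walls. The resolvent expansion of [AW] is unchanged by a potential of size $\delta^2$, so in the bulk bands the effective operator does not predict the spectral type.

**Explicit families on the lattice.** In Appendix A the generic potential is replaced by $\zeta+\lambda v$, with $v$ prescribed. Completeness holds for almost every pair $(\lambda,\zeta)$. This covers the almost Mathieu potential on the boundary of a half-plane, at every irrational frequency.

### 1.3. Discussion and open problems

Neither incommensurability nor genericity can be dropped. Take $-\Delta+w(t)$ on $\mathbb R^2$, where $w$ is compactly supported and has a transverse bound state at $-\gamma^2$, with $0<\gamma<\pi$. Here $\Sigma=[0,\infty)$.

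- View the bulk as $\mathbb Z^2$-periodic, with the edge along an axis. For $\gamma<|k|<\pi$, the energy $k^2-\gamma^2\in\Sigma$ is an isolated eigenvalue of a Floquet fiber. It survives every small $W$.
- View the bulk as periodic for a lattice with no vector along the edge. All our assumptions then hold, but $W=0$ has guided waves in $\Sigma$.

The theorem has three limitations. It does not decide whether a given wall, such as (1.2) with $W=0$, is exceptional. It omits null sets of offsets and quasi-momenta. It also gives no rate of decay.

### 1.4. Motivation and earlier work

Previous results on the spectrum of irrational edges concern the bulk gaps. Gap filling is studied in [HK, Go]. Absolutely continuous edge spectrum forced by a bulk index is obtained in [BW, DSZ] and, for mobility gaps, in [BY]. Junctions of periodic half-spaces are treated with absorption in [AFJ].

Scattering with different spatial asymptotics goes back to Davies and Simon [DS]. For general potentials near a subspace, the Hilbert space splits into scattering states and surface states [BM]. The issue is whether surface states exist at bulk energies.

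The closest results concern the discrete Laplacian on a half-space with a boundary potential. For random potentials, Jakšić and Last proved pure absolute continuity in the band [JL1]. They excluded surface states there in dimension two, at small or large disorder [JL2]. Among quasiperiodic potentials, the explicitly solvable surface Maryland model is understood [KP, JM]. We know of no earlier completeness theorem for general smooth quasiperiodic interfaces.

Our proof draws on several classical ideas:

- characteristic functions of dissipative operators [SzF];
- Kato smoothness [Ka];
- spectral averaging [SW, CH];
- the trace for almost periodic operators [Sh];
- Kalman's rank test from control theory;
- the use of the golden rule to remove embedded eigenvalues generically [AHS].

The main new step is in Section 7. There a dimension count produces exact solutions against which the golden rule can be tested, whatever the spectral type of the guided states.

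### 1.5. Outline

Section 2 collects facts about Bloch waves, and Section 3 states the main theorem. Section 4 reduces it to two propositions. Section 5 introduces the trace, and Sections 6 and 7 prove the two propositions.

**Notation and conventions.** Inner products are antilinear in the first variable. Lebesgue measure is written $|I|$, and $\mathbb T$ carries its Haar probability measure. Time is denoted by $T$ or $s$. The spaces $C_b$ and $C_0$ consist of the real continuous functions on $\mathbb T\times\mathbb R$ that are bounded, respectively vanish at infinity.

## 2. Floquet–Bloch theory and transverse propagation

Throughout Sections 2–7, $d\in\{2,3\}$.

**Assumption 1 (bulk media).** The operators $H^\pm=-\nabla\cdot A^\pm\nabla+V^\pm$ have smooth coefficients, periodic for lattices $\Lambda_\pm$. The matrices $A^\pm$ are Hermitian and positive definite, $V^\pm$ are real, and $H^\pm$ have no eigenvalues.

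The last condition is automatic for periodic Schrödinger operators with smooth periodic magnetic potentials [Th, BS, So].

**Assumption 2 (incommensurability).** No nonzero vector of $\Lambda_+$ or $\Lambda_-$ lies in $\{t=0\}$.

Let $H^{\rm per}$ be one of $H^\pm$, with Bloch fibers $H^{\rm per}(k)$, $k=(k_y,k_t)$. The dispersion functions $E_b(k)$ are periodic and Lipschitz. Outside a closed null set, $E_b$ has locally constant multiplicity. There $E_b$ and an orthonormal basis of its eigenspace are locally analytic [Wi, Ku]. The *transverse velocity* is $v_b=\partial E_b/\partial k_t$.

**Lemma 2.1.**

(a) We have $v_b\ne0$ almost everywhere. For each $k_y$, the operator $\int^\oplus_{\mathbb R}H^{\rm per}(k_y,k_t)\,dk_t$ is purely absolutely continuous.

(b) If $|I\cap\operatorname{spec}H^{\rm per}|>0$, then for some $b$ both sets $\{k:E_b(k)\in I,\ \pm v_b(k)>0\}$ have positive measure.

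*Proof.* (a) Suppose $E$ is an eigenvalue of $H^{\rm per}(k_y,k_t)$ for an interval of $k_t$. By the analytic Fredholm theorem it is one for all real $k_t$. This line is dense modulo the dual lattice, by Assumption 2. So $E$ is an eigenvalue of every fiber, hence of $H^{\rm per}$, which is excluded. Thus no analytic eigenvalue branch is constant along such a line, and both claims follow.

(b) Choose $b$ and $I'\subset I$ of positive measure, with closure in the interior of the range of $E_b$. Take a tube of parallel segments running from near a minimum point of $E_b$ to near a maximum point. On each segment the Lipschitz function $E_b$ takes every value in $I'$. Hence $E_b^{-1}(I')$ has positive measure.

The function $1_{I'}(E_b)v_b$ is the $k_t$-derivative of a periodic Lipschitz function, so its mean is zero. By (a), it takes both signs on sets of positive measure. ∎

A *patch* consists of a small ball $B$, an analytic branch $E(k)$ with $|\partial_{k_t}E|\ge c>0$ on $B$, and an analytic normalized periodic eigenfunction $\Phi(x;k)$. We take $B$ so small that the Taylor series of $\Phi$ in $k$ converges absolutely in $C^2_x$, uniformly on $B$. The *packets* of the patch are
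$$u(x)=\int_B\alpha(k)e^{ik\cdot x}\Phi(x;k)\,dk,\qquad \alpha\in L^2(B).$$
A packet is *smooth* if $\alpha\in C_c^\infty(B)$. By Lemma 2.1 and Vitali's covering theorem, $L^2(\mathbb R^d)$ is the orthogonal sum of the packet spaces of countably many patches.

**Lemma 2.2.** Let $u$ be a packet, $u_T=e^{-iTH^{\rm per}}u$, and $|\beta|\le2$. Then
$$\sup_t\iint|\partial^\beta u_T(y,t)|^2\,dy\,dT\le C\|u\|^2,\tag{2.1}$$
with $C$ depending on the patch. If $u$ is smooth and $\sigma$ is the sign of the velocity, then for every $N$,
$$\|\partial^\beta u_T\|_{L^2(\sigma t/T\le c/2)}=O(|T|^{-N}).\tag{2.2}$$

*Proof.* Expanding $\Phi$ in its Taylor series reduces both bounds to integrals $\int_B\alpha(k)e^{i(k\cdot x-TE(k))}dk$. For (2.1), change variables from $k$ to $(k_y,E(k))$ and apply Plancherel's theorem. For (2.2), apply Plancherel's theorem in $y$ and integrate by parts in $k_t$. ∎

## 3. Precise formulation and main theorem

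### 3.1. The edge Hamiltonian and its wave operators

Let $\mathbb T$ be the closure of the diagonal image of $\mathbb R^d$ in $(\mathbb R^d/\Lambda_+)\times(\mathbb R^d/\Lambda_-)$. It is a torus on which $\mathbb R^d$ acts by translation, and $A^\pm,V^\pm$ are functions on it. By Assumption 2, for every $\theta$,
$$\mathbb R^d\ni x\mapsto(\theta+x,t)\in\mathbb T\times\mathbb R\quad\text{is injective.}\tag{3.1}$$

**Assumption 3 (short-range wall).** The matrix $A(\theta,t)$ is smooth, Hermitian and uniformly positive definite. The function $V(\theta,t)$ is real and Borel. There is a smooth $\chi$ with $0<\chi(t)\le C(1+|t|)^{-\rho}$, $\rho>1/2$, such that
$$|A-A^\pm|+|\nabla_{\theta,t}(A-A^\pm)|+|V-V^\pm|\le C\chi(t)^2\qquad(\pm t\ge0).$$

For $W\in C_b$, the operator (1.1) is self-adjoint on $H^2(\mathbb R^d)$. We often write $H$ for $H^W_\theta$.

Let $H^\pm_\theta$ be the bulk operators with coefficients evaluated at $\theta+x$, and put $H_0=H^+_\theta\oplus H^-_\theta$. Choose real smooth functions $j_\pm(t)$ with $j_+^2+j_-^2=1$ and $j_\pm=1$ for $\pm t\ge1$. Set
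$$J(u_+,u_-)=j_+u_++j_-u_-.$$
Then $J^*$ is an isometry. The operator $HJ-JH_0$ has order at most two and coefficients $O(\chi^2)$. By (2.2) and Cook's method, the wave operators
$$\Omega^\pm(H)=\operatorname*{s-lim}_{T\to\pm\infty}e^{iTH}Je^{-iTH_0}$$
exist and intertwine $H_0$ with $H$.

They are partial isometries. The initial space of $\Omega^+$ consists of the *outgoing* states, which have positive transverse velocity in the first component and negative transverse velocity in the second. For $\Omega^-$ the signs are reversed.

### 3.2. Statement of the main result

Let $\mathcal G$ be the set of $W\in C_b$ such that, for almost every $\theta$,
$$\operatorname{Ran}\Omega^+(H^W_\theta)=\operatorname{Ran}\Omega^-(H^W_\theta)=\operatorname{Ran}1_\Sigma(H^W_\theta).\tag{3.2}$$

**Theorem 3.1 (generic asymptotic completeness).** Suppose Assumptions 1–3 hold.

(a) Let $W_0,W_1,\ldots\in C_b$ satisfy $\sum\|W_j\|_\infty<\infty$. Suppose that $W_0$ is a nonzero constant and that the closed span of the $W_j$ contains $C_0$. Let $\xi_j$ be independent and uniform on $[-1,1]$. Then almost surely $\sum_j\xi_jW_j\in\mathcal G$.

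(b) Let $\mathcal X$ be a Banach space continuously embedded in $C_b$. Suppose it contains the constants and its uniform closure contains $C_0$. Then $\mathcal G\cap\mathcal X$ is a dense $G_\delta$ subset of $\mathcal X$.

(c) If $W\in\mathcal G$, then for almost every $\theta$ the operator $H=H^W_\theta$ is purely absolutely continuous in $\Sigma$. Every $\psi\in\operatorname{Ran}1_\Sigma(H)$ leaves the edge ballistically:
$$\lim_{c\to0^+}\limsup_{|T|\to\infty}\big\|1_{\{|t|\le c|T|\}}e^{-iTH}\psi\big\|=0.$$

In (b), $\mathcal X$ may be the space of functions with $m$ bounded continuous derivatives. It may also be the space of real functions with a bounded holomorphic extension to a fixed complex tube.

**Corollary 3.2 (the augmented operator).** Suppose also that $\Lambda_+=\Lambda_-$, and let $W\in\mathcal G$. For almost every $k\in\mathbb R^{d-1}$, the operator $H^W_{{\rm aug},k}$ is purely absolutely continuous in $\Sigma$.

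**Remark 3.3.** The honeycomb model (1.2) satisfies the assumptions for every irrational slope, provided that:

- $\delta\|\kappa\|_\infty\|a\|_\infty<1$;
- $\kappa(u)\mp1$ and $\kappa'(u)$ are $O(|u|^{-1-\varepsilon})$ as $u\to\pm\infty$.

Indeed, $\nabla\cdot a\sigma_2\nabla$ is of first order, so the bulks are periodic magnetic Schrödinger operators. Neither a Dirac point nor a no-fold condition is needed.

### 3.3. Strategy of the proof

1. *Absorption (Section 4).* Adding $-i\chi^2$ to $H$ gives a contraction $\Theta(E)$ at almost every energy. Its defect measures radiation into the bulk.
2. *The guided part (Section 5).* A trace argument shows that $\Pi(E)=\lim_n\Theta^{*n}\Theta^n$ is a projection, on whose range $\Theta$ is unitary.
3. *A sum rule (Section 6).* Averaged over $\zeta$, the failure of completeness for $H+\zeta\chi^2$ is bounded by $\Pi$.
4. *The golden rule (Section 7).* For typical $W$, guided states must have zero coupling to a family of exact solutions, in every direction $W_j$. By (3.1) and unique continuation, this forces $\Pi=0$.

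## 4. Reduction to a family of contractions

Fix $\theta$ and $W$. For $\operatorname{Im}z>0$, set
$$L=H-i\chi^2,\qquad R(z)=(L-z)^{-1},\qquad M(z)=\chi R(z)\chi,\qquad \Theta(z)=1+2iM(z).$$
The resolvent identity gives
$$\operatorname{Im}M=M^*M+(\operatorname{Im}z)\chi R^*R\chi,\qquad 1-\Theta^*\Theta=4(\operatorname{Im}z)\chi R^*R\chi.\tag{4.1}$$
Hence $\Theta$ and $M$ are contractions.

Let primes refer to $H'=H+\chi^2X$, with $X$ a real bounded function. Since $R'\chi=R\chi(1-XM')$,
$$M'=M(1-XM'),\qquad 1-\Theta'^*\Theta'=(1-XM')^*(1-\Theta^*\Theta)(1-XM').\tag{4.2}$$
In particular, $\|M'-M\|\le\|X\|_\infty$.

By Fatou's theorem for bounded analytic operator functions [SzF, Ch. V], $M(E+i\varepsilon)$ and its adjoint converge strongly as $\varepsilon\to0^+$, for almost every $E$. If the limits exist for $H$, a Neumann series shows that they exist for $H'$ when $\|X\|_\infty<1$. By iteration they exist for all $X$. So the exceptional energies do not depend on $W$, and (4.2) holds for the limits.

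Write $M(E)$ and $\Theta(E)$ for the limits, and define
$$D=(1-\Theta^*\Theta)^{1/2},\qquad D_*=(1-\Theta\Theta^*)^{1/2},\qquad \Pi=\operatorname*{s-lim}_{n\to\infty}\Theta^{*n}\Theta^n.$$
The last limit exists by monotonicity. These operators are strongly Borel functions of $(W,E,\theta)$.

**Proposition 4.1 (sum rule).** Fix $W$. For almost every $\theta$, the following hold.

(a) For real $\zeta$, let $H_\zeta=H+\zeta\chi^2$ and $\Omega_\zeta=\Omega^+(H_\zeta)$. For every bounded Borel set $I$ and every $f\in L^2$,
$$\int_{\mathbb R}\big\|(1-\Omega_\zeta\Omega_\zeta^*)1_I(H_\zeta)\chi f\big\|^2d\zeta\le\int_I\langle f,\Pi(E)f\rangle\,dE.$$

(b) We have $D(E)\ne0$ for almost every $E\in\Sigma$.

**Proposition 4.2 (no guided part).** Let $W=\sum\xi_jW_j$ be as in Theorem 3.1(a). Then $\Pi=0$ for almost every $(\xi,E,\theta)$ with $E\in\Sigma$.

*Proof of Theorem 3.1, given Propositions 4.1 and 4.2.* Let $(f_m)$ be an orthonormal basis of $L^2$, and set
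$$\mathfrak d^\pm(W)=\sum_m2^{-m}\int_{\mathbb T}\Big(\|1_\Sigma(H^W_\theta)f_m\|^2-\|\Omega^\pm(H^W_\theta)^*f_m\|^2\Big)d\theta.$$
The integrands are nonnegative, and $\mathcal G=\{\mathfrak d^+=\mathfrak d^-=0\}$.

The first term in each integrand is upper semicontinuous in $W$, because $\Sigma$ is closed. Cook's integrals converge uniformly for bounded $W$, so $\Omega^\pm$ is strongly continuous in $W$. The subtracted term is therefore lower semicontinuous. Thus $\mathfrak d^\pm$ is upper semicontinuous, and $\mathcal G$ is a $G_\delta$.

(a) The range of $\chi$ is dense. The two propositions and Fubini's theorem therefore give $\mathfrak d^+(\sum\xi_jW_j+\zeta)=0$ for almost every $(\xi,\zeta)$. Since $W_0$ is constant, $\zeta$ can be absorbed into $\xi_0$. So $\mathfrak d^+=0$ almost surely.

The complex conjugate operators satisfy the same assumptions, and conjugation reverses time. Hence $\mathfrak d^-=0$ almost surely as well.

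(b) Given $W_*\in\mathcal X$, the potential $V+\chi^2W_*$ satisfies Assumption 3. Apply (a) to it, with $W_j\in\mathcal X$ scaled so that $\sum\|W_j\|_{\mathcal X}$ is arbitrarily small. This proves density.

(c) This follows from (3.2), the absolute continuity of $H_0$, and (2.2). ∎

*Proof of Corollary 3.2.* On $L^2(\mathbb T\times\mathbb R^d)$, take $\theta+x$ as the new torus variable and Fourier transform in $y$. This turns $\int^\oplus H^W_\theta\,d\theta$ into $\int^\oplus H^W_{{\rm aug},k}\,dk$. It also decomposes $J$ and $H_0$. Each fiber $H_{0,k}$ is purely absolutely continuous, by Fourier transform in $t$ and Lemma 2.1(a).

The wave operator is a strong limit of decomposable operators, so it has fibers $\Omega_k$. For almost every $k$, the operator $\Omega_k$ intertwines $H_{0,k}$ with $H^W_{{\rm aug},k}$, and (3.2) gives $\Omega_k\Omega_k^*=1_\Sigma(H^W_{{\rm aug},k})$. ∎

## 5. The trace along the edge

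A bounded measurable family $X=(X_\theta)$ of operators on $L^2(\mathbb R^d)$ is *covariant* if translation by $(l,0)$ conjugates $X_\theta$ to $X_{\theta+(l,0)}$ for all $l\in\mathbb Z^{d-1}$. Modulo null sets of $\theta$, these families form a von Neumann algebra. With $S=[0,1)^{d-1}\times\mathbb R$, define
$$\tau(X)=\int_{\mathbb T}\operatorname{Tr}(1_SX_\theta1_S)\,d\theta\quad(X\ge0),\qquad \|X\|_2^2=\tau(X^*X).$$

Decomposing $\mathbb R^d$ into translates of $S$ shows that $\|X\|_2=\|X^*\|_2$, and that $\|X\|_2=0$ only if $X=0$. Thus $\tau$ is a faithful normal trace, and
$$\|YXZ\|_2\le\|Y\|\,\|X\|_2\,\|Z\|.$$
We use the same notation for finite matrices of covariant families.

Since $\chi\in L^2(\mathbb R)$ and $d\le3$, the operator $1_S\chi(1-\Delta)^{-1}$ is Hilbert–Schmidt. Consequently,
$$\|\chi X\|_2<\infty\quad\text{if $X$ is covariant and uniformly bounded from $L^2$ to $H^2$.}\tag{5.1}$$

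**Lemma 5.1.** Fix $W$. For almost every $E$, the families $\Theta(E)-1$, $D(E)$ and $D_*(E)$ have finite norm $\|\cdot\|_2$.

*Proof.* By (4.1) and (5.1), $\tau(\operatorname{Im}M(z))$ is finite. It is a nonnegative harmonic function of $z$, so it has finite boundary values almost everywhere. Fatou's lemma gives $\tau(\operatorname{Im}M(E))<\infty$. Each of $(\Theta-1)^*(\Theta-1)$, $D^2$ and $D_*^2$ is at most $4\operatorname{Im}M$. ∎

**Lemma 5.2.** Suppose the boundary value $M=M(E)$ exists.

(a) Let $\psi\in C_c^\infty(\mathbb R^d)$ and $h=\chi^{-1}(H-E-i\chi^2)\psi$. Then
$$Mh=\chi\psi,\qquad \Theta h=\chi^{-1}(H-E+i\chi^2)\psi,\qquad Dh=0.$$

(b) The operator $M$ is injective and has dense range.

(c) Each function $Mf$ is continuous, and $f\mapsto(Mf)(x)$ is a bounded functional.

*Proof.* (a) We have $M(z)h=\chi\psi+(z-E)M(z)(\psi/\chi)$. This gives the first two identities. Since $\langle\psi,(H-E)\psi\rangle$ is real, $\|\Theta h\|=\|h\|$, and so $Dh=0$.

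(b) The range is dense by (a). A contraction and its adjoint have the same fixed vectors, so $\ker M=\ker M^*=0$.

(c) The function $u=\chi^{-1}Mf$ solves $(L-E)u=\chi f$. Apply interior regularity and the embedding $H^2_{\rm loc}\subset C^0$. ∎

**Lemma 5.3.** Fix $W$. For almost every $(E,\theta)$, the operator $\Pi$ is an orthogonal projection commuting with $\Theta$, and $\Theta$ is unitary on $\operatorname{Ran}\Pi$.

*Proof.* By definition, $\Theta^*\Pi\Theta=\Pi$. Put $Y=\Pi(\Theta-1)$. Then $\Theta^*Y\Theta=Y$, and $\|Y\|_2<\infty$ by Lemma 5.1. Hence
$$\|Y\|_2^2\le\|\Theta^*Y\|_2^2=\|Y\|_2^2-\|D_*Y\|_2^2,$$
so $D_*Y=0$. Since $\Theta-1$ has dense range, $\Theta\Theta^*\Pi=\Pi$.

It follows that $\Theta\Pi=\Theta\Theta^*\Pi\Theta=\Pi\Theta$. Then $\Theta^{*n}\Theta^n\Pi=\Theta^{*n}\Pi\Theta^n=\Pi$ for every $n$. The case $n=1$ completes the proof of unitarity, and $n\to\infty$ gives $\Pi^2=\Pi$. ∎

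## 6. The sum rule: proof of Proposition 4.1

For $\operatorname{Im}\zeta\le0$, the operator $H_\zeta=H+\zeta\chi^2$ generates a contraction semigroup, and $H_{-i}=L$. Cook's method gives the limit
$$\Omega_\zeta=\operatorname*{s-lim}_{T\to+\infty}(e^{-iTH_\zeta})^*Je^{-iTH_0},$$
locally uniformly in $\zeta$. Thus $\Omega_\zeta^*$ is holomorphic in the lower half-plane and weakly continuous up to the real axis.

### 6.1. Completeness in the presence of absorption

We first exclude escape at vanishing transverse speed.

**Lemma 6.1.** For almost every $\theta$, all $\operatorname{Im}\zeta<0$ and all $\psi\in L^2$,
$$e^{iTH_0}J^*e^{-iTH_\zeta}\psi\longrightarrow\Omega_\zeta^*\psi\quad\text{in norm as }T\to+\infty.$$

*Proof.* Weak convergence is already known. We use two inequalities, both obtained by differentiating a squared norm. The first is
$$2|\operatorname{Im}\zeta|\int_0^\infty\|\chi e^{-iTH_\zeta}\psi\|^2dT\le\|\psi\|^2.\tag{6.1}$$
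The second concerns $u(T)=\int_0^Te^{-i(T-s)L}\chi g(s)\,ds$, or the same integral with the adjoint semigroup:
$$\|u(T)\|^2+\int_0^T\|\chi u\|^2ds\le\int_0^T\|g\|^2ds.\tag{6.2}$$

**Step 1: finitely many patches.** Take $\zeta=-i$ and $\psi=\chi f$, where $f\in C_c^\infty$ is supported in one integer translate of $S$. Such vectors are total. Put
$$w(T)=e^{iTH_0}J^*e^{-iTL}\psi.$$
Write $L^*J-JH_0=\chi G$. The operator $G$ has order at most two and coefficients $O(\chi)$.

Let $F_m\uparrow1$ be the projections onto the packets of the first $m$ patches of the two bulks, translated by the offset. They are covariant and commute with $H_0$. By (2.1),
$$\int\|GF_me^{-iTH_0}u\|^2dT\le C_m\|u\|^2.$$
Also,
$$F_mw'(T)=-ie^{iTH_0}(GF_m)^*\chi e^{-iTL}\psi.$$
Together with (6.1) and the Cauchy–Schwarz inequality, this shows that $F_mw(T)$ converges in norm.

Since $\|w(T)\|$ decreases, the limit $\ell_m(\theta)=\lim_T\|(1-F_m)w(T)\|^2$ exists. It decreases with $m$. It suffices to prove that $\int\ell_m\,d\theta\to0$.

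**Step 2: the remaining states.** Let $P_N=1_{(-\infty,N]}(H_0)$ and $F=(1-F_m)P_N$. The $H^2$ norm of $e^{-iTL}\psi$ is bounded uniformly in $T$ and $\theta$. Hence $\|(1-P_N)w(T)\|\le C/N$.

Set $Y(T)=\chi e^{iTL^*}JF$. Duhamel's formula gives
$$Y(T)=\chi JFe^{iTH_0}+i\chi\int_0^Te^{i(T-s)L^*}\chi\,GFe^{isH_0}ds.$$
Apply (6.2) to the vectors of an orthonormal basis of $L^2(S)\oplus L^2(S)$, sum, and integrate over $\theta$. Right multiplication by $e^{isH_0}$ preserves $\|\cdot\|_2$, so
$$\Big(\frac1T\int_0^T\|Y(s)\|_2^2ds\Big)^{1/2}\le\|\chi JF\|_2+\|GF\|_2.$$
Moreover,
$$\int\|Fw(s)\|^2d\theta=\int\|Y(s)^*f\|^2d\theta\le\|Y(s)\|_2^2\|f\|^2.$$
Averaging in time gives
$$\int\ell_m\,d\theta\le(\|\chi JF\|_2+\|GF\|_2)^2\|f\|^2+C^2N^{-2}.$$

The projection $P_N$ maps into $H^4$, so $\|\chi JP_N\|_2$ and $\|GP_N\|_2$ are finite by (5.1). By dominated convergence, the first term on the right tends to zero as $m\to\infty$. Now let $N\to\infty$. This proves the lemma for $\zeta=-i$.

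**Step 3: other values of $\zeta$.** By Duhamel's formula and (6.2), for $T\ge T_0$,
$$\big\|e^{-iTH_\zeta}\psi-e^{-i(T-T_0)L}e^{-iT_0H_\zeta}\psi\big\|^2\le|\zeta+i|^2\int_{T_0}^\infty\|\chi e^{-isH_\zeta}\psi\|^2ds.$$
The right side tends to zero as $T_0\to\infty$, by (6.1). The Cauchy property therefore passes from $-i$ to $\zeta$. ∎

### 6.2. Averaging over the coupling constant

Fix $\theta$ as in Lemma 6.1.

**Step 1: the radiated mass.** For $\operatorname{Im}\zeta<0$, put $v=(\zeta+i)/(\zeta-i)$, so that $|v|<1$. Then
$$(H_\zeta-z)^{-1}\chi=R(z)\chi\big(1+(\zeta+i)M(z)\big)^{-1},\qquad 1+(\zeta+i)M=\frac{i-\zeta}{2i}(1-v\Theta).$$
With $z=E+i\varepsilon$, Lemma 6.1 and Plancherel's theorem in time give
$$\frac\varepsilon\pi\int_{\mathbb R}\big\|J^*(H_\zeta-z)^{-1}\chi f-(H_0-z)^{-1}\Omega_\zeta^*\chi f\big\|^2dE\to0\qquad(\varepsilon\to0).$$
So the measures $\frac\varepsilon\pi\|(H_\zeta-z)^{-1}\chi f\|^2dE$ converge weakly to the spectral measure of $\Omega_\zeta^*\chi f$ for $H_0$. By (4.1) and bounded convergence,
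$$\frac{|\zeta-i|^2}{4}\big\|1_I(H_0)\Omega_\zeta^*\chi f\big\|^2=\frac1{4\pi}\int_I\big\|D(E)(1-v\Theta(E))^{-1}f\big\|^2dE.\tag{6.3}$$

**Step 2: real couplings.** The function $v\mapsto\frac{\zeta-i}2\,1_I(H_0)\Omega_\zeta^*\chi f$ is holomorphic in the unit disc. By (6.3), its mean square on the circle $|v|=r$ is
$$\frac1{4\pi}\int_I\sum_{n\ge0}r^{2n}\|D\Theta^nf\|^2dE.$$
At $r=1$ the sum telescopes to $\|f\|^2-\langle f,\Pi f\rangle$. Thus the function belongs to the Hardy space $H^2$. Weak continuity identifies its boundary values with its values at real $\zeta$. Since $|dv|=2\,d\zeta/(1+\zeta^2)$ on the unit circle,
$$\int_{\mathbb R}\big\|\Omega_\zeta^*1_I(H_\zeta)\chi f\big\|^2d\zeta=\int_I\big(\|f\|^2-\langle f,\Pi(E)f\rangle\big)dE.\tag{6.4}$$

**Step 3: spectral averaging.** For $\operatorname{Im}z>0$, let
$$g(\zeta)=\operatorname{Im}\langle\chi f,(H_\zeta-z)^{-1}\chi f\rangle.$$
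This function is bounded, nonnegative and harmonic on $\operatorname{Im}\zeta\le0$. As in (4.1), $g(-i\eta)\le\|f\|^2/\eta$. Letting $\eta\to\infty$ in Poisson's formula gives $\int_{\mathbb R}g\le\pi\|f\|^2$. Stone's formula and Fatou's lemma now yield
$$\int_{\mathbb R}\|1_I(H_\zeta)\chi f\|^2d\zeta\le|I|\,\|f\|^2,$$
first for open $I$ and then for Borel $I$. Subtracting (6.4) proves Proposition 4.1(a).

**Step 4: the defect is nonzero.** Suppose $D=0$ on a bounded set $I\subset\Sigma$ of positive measure. Then (6.3) gives $\Omega_{-i}1_I(H_0)=0$. By Lemma 2.1(b), there is a nonzero outgoing $u\in\operatorname{Ran}1_I(H_0)$.

The tail of Cook's integral shows that $(\Omega_{-i}-J)e^{-iTH_0}\to0$ strongly. Hence $Je^{-iTH_0}u\to0$. But its norm tends to $\|u\|$, since $u$ is outgoing. This contradiction proves Proposition 4.1(b). ∎

## 7. Beams and the golden rule: proof of Proposition 4.2

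### 7.1. Construction of beams

Fix $(W,E,\theta)$. A *beam* is a smooth function $\phi$ from the unit circle to $L^2(\mathbb R^d)$ that vanishes near $v=1$ and satisfies
$$(\Theta^*-v)\phi(v)\perp\ker D\qquad\text{for all }v.\tag{7.1}$$

Test (7.1) against the vectors of Lemma 5.2(a). This shows that $\varphi=\phi(v)/\chi$ solves
$$\Big(H+i\,\frac{1+\bar v}{1-\bar v}\,\chi^2-E\Big)\varphi=0\quad\text{in }\mathbb R^d,$$
where the coefficient of $\chi^2$ is real. So a beam is a family of exact solutions that are square integrable along the edge. By unique continuation,
$$\phi(v)\ne0\quad\Longrightarrow\quad \phi(v)(x)\ne0\ \text{ for almost every }x.\tag{7.2}$$

To see this, take a density point of the zero set of $\varphi$. Interior gradient estimates give $\sup_{B_r}|\varphi|\le o(1)\sup_{B_{2r}}|\varphi|$ as $r\to0$, so $\varphi$ vanishes there to infinite order. The principal part of the equation is real, because the antisymmetric part of $A$ contributes only first-order terms. Aronszajn's theorem [Ar] then gives $\varphi=0$.

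**Lemma 7.1.** Fix $W$. For almost every $(E,\theta)\in\Sigma\times\mathbb T$ and every $v_0\ne1$ on the unit circle, there is a beam with $\phi(v_0)\ne0$.

*Proof.* Fix $E$ such that Lemma 5.1 holds and $D_\theta(E)\ne0$ for almost every $\theta$. By Proposition 4.1(b), almost every $E\in\Sigma$ qualifies. The Halmos dilation
$$U=\begin{pmatrix}\Theta^*&-D\\ D_*&\Theta\end{pmatrix}$$
is unitary and covariant, and $\|U-1\|_2<\infty$.

For rational $\varepsilon\in(0,1)$, let $p$ be the spectral projection of $U$ for $\{|v-1|>\varepsilon\}$. Then
$$\tau(p)\le\varepsilon^{-2}\|U-1\|_2^2<\infty.$$
Let $q$ be the projection onto $(\ker D)^\perp\oplus0$.

**Step 1: the dimension count.** Let $Z$ be the set of $\theta$ for which, for every $n$, the map
$$(\operatorname{Ran}q_\theta)^{n+1}\ni(c_0,\dots,c_n)\longmapsto\sum_{l=0}^np_\theta U_\theta^lc_l$$
is injective. This set is measurable and invariant under the translations in the definition of covariance.

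By polar decomposition, the direct sum of $n+1$ copies of $1_Zq$ is equivalent to a subprojection of $p$. Hence
$$(n+1)\,\tau(1_Zq)\le\tau(p)\qquad\text{for all }n.$$
So $1_Zq=0$. Since $q_\theta\ne0$ almost everywhere, $Z$ is null.

Thus, for almost every $\theta$, there is a nonzero polynomial $c(v)=\sum_lv^lc_l$ with
$$c_l\in\operatorname{Ran}q,\qquad \sum_lU^lpc_l=0.$$

**Step 2: division.** Set
$$\Phi(v)=(U-v)^{-1}(1-p)c(v)-\sum_l\sum_{m=0}^{l-1}v^mU^{l-1-m}pc_l,$$
where the inverse is taken on $\operatorname{Ran}(1-p)$. This function is holomorphic off the arc $\{|v|=1,\ |v-1|\le\varepsilon\}$, and it satisfies $(U-v)\Phi(v)=c(v)$.

Write $\Phi=(\phi,\phi')$. The first row says that $(\Theta^*-v)\phi-D\phi'$ is orthogonal to $\ker D$, so $\phi$ satisfies (7.1). The second row says that $D_*\phi+(\Theta-v)\phi'=0$. If $\phi\equiv0$, this forces $\phi'=0$ for $|v|>1$, and then $c\equiv0$. Hence $\phi\not\equiv0$.

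Given $v_0$, take $\varepsilon<|v_0-1|$. Divide $\phi$ by the largest possible power of $v-v_0$, restrict to the circle, and multiply by a smooth cutoff supported near $v_0$. The result is the required beam. ∎

### 7.2. An exact golden rule

Write a beam as $\phi(v)=\sum_{l\in\mathbb Z}v^l\phi_l$. Smoothness gives $\sum\|\phi_l\|<\infty$, and (7.1) becomes
$$\Theta^*\phi_l-\phi_{l-1}\perp\ker D.\tag{7.3}$$

**Lemma 7.2.** Let $\phi$ be a beam for $H$, and let $H'=H+\chi^2X$. Suppose the conclusion of Lemma 5.3 holds for $H'$. Then, for every $f\in\operatorname{Ran}\Pi'$,
$$\sum_{l\in\mathbb Z}\big\langle\phi_l,\,X\,M'^2\,\Theta'^lf\big\rangle=0.$$
Negative powers of $\Theta'$ are taken on $\operatorname{Ran}\Pi'$, where they equal powers of $\Theta'^*$.

*Proof.* Put $f_l=\Theta'^lf$ and $h_l=(1-XM')f_l$. Since $D'f_l=0$, the identities (4.2) give $Dh_l=0$ and $Mh_l=M'f_l$. Therefore $\Theta h_l=f_{l+1}-XM'f_l$, and
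$$\Theta h_l-h_{l+1}=XM'(f_{l+1}-f_l)=2iXM'^2f_l.$$
The $h_l$ are bounded, so we may shift the summation index. By (7.3),
$$\sum_l\langle\phi_l,\Theta h_l-h_{l+1}\rangle=\sum_l\langle\Theta^*\phi_l-\phi_{l-1},h_l\rangle=0.\qquad∎$$

The identity has no remainder term. This is why no separation of eigenvalues is needed.

### 7.3. Completion of the proof

**Step 1: typical parameters.** For fixed $f$, the vector $\Pi f$ is a bounded measurable function of $(\xi,E,\theta)$, defined for all real values of any one coordinate $\xi_j$. Translation in $\xi_j$ is continuous in $L^1_{\rm loc}$.

A diagonal argument therefore gives nonzero numbers $\lambda_m\to0$ such that, for almost every $(\xi,E,\theta)$ and every $j$,
$$\Pi_{W+\lambda_mW_j}\longrightarrow\Pi_W\quad\text{strongly.}\tag{7.4}$$
Discard a further null set, so that Lemma 7.1 holds for $W$, and Lemma 5.3 holds for $W$ and for all $W+\lambda_mW_j$. Fix a remaining point with $E\in\Sigma$.

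**Step 2: localization.** Let $\phi$ be a beam and $f\in\operatorname{Ran}\Pi$. Apply Lemma 7.2 with $X=\lambda_mW_j$ to the vector $\Pi_{W+\lambda_mW_j}f$, and divide by $\lambda_m$. The operators $M'$ and $\Theta'$ converge in norm as $m\to\infty$. By (7.4),
$$\int_{\mathbb R^d}W_j(\theta+x,t)\,\varrho(x)\,dx=0\quad\text{for all }j,\qquad \varrho=\sum_l\overline{\phi_l}\;M^2\Theta^lf\in L^1(\mathbb R^d).$$

So the image of the measure $\varrho\,dx$ under the map (3.1) annihilates $C_0$, and hence vanishes. Since that map is continuous and injective, $\varrho=0$ almost everywhere. This is the step that fails for a commensurate edge.

**Step 3: unique continuation.** By Lemma 5.2(c), there are vectors $g_x\in\operatorname{Ran}\Pi$ with
$$(M^2f)(x)=\langle g_x,f\rangle\qquad(f\in\operatorname{Ran}\Pi).$$
For almost every $x$ we have $\sum_l|\phi_l(x)|<\infty$. Applying Step 2 to a countable dense set of $f$ gives
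$$\sum_l\phi_l(x)\,\Theta^{-l}g_x=0\qquad\text{for almost every }x.$$

Let $\mu_x$ be the spectral measure of $g_x$ for the unitary operator $\Theta^{-1}$ on $\operatorname{Ran}\Pi$. The last identity says that
$$\int|\phi(v)(x)|^2\,d\mu_x(v)=0.$$
Let $\mu$ be a finite measure of maximal spectral type for this unitary operator, so that $\mu_x\ll\mu$. By (7.2) and Fubini's theorem, for almost every $x$ the set
$$\{v:\phi(v)\ne0,\ \phi(v)(x)=0\}$$
is $\mu$-null. Hence $\mu_x$ vanishes on the open set $\{v:\phi(v)\ne0\}$.

By Lemma 7.1, countably many such open sets cover the unit circle except for the point $1$. That point is not an eigenvalue of $\Theta$, since $M$ is injective. So $g_x=0$ almost everywhere, which means that $M^2\Pi=0$. Injectivity of $M$ gives $\Pi=0$.

This proves Proposition 4.2, and with it Theorem 3.1. ∎

## Appendix A. Lattice surfaces with two coupling constants

Let $d\ge2$. In this appendix $H_0$ is the adjacency operator of $\mathbb Z^{d-1}\times\mathbb N_0$, whose spectrum is $[-2d,2d]$, and $\chi$ is the projection onto the boundary layer.

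Let $(v_l)_{l\in\mathbb Z^{d-1}}$ be a bounded real stationary field whose values are almost surely pairwise distinct. One example is $v_l=\cos2\pi(\theta+l\alpha)$ with $d=2$ and $\alpha$ irrational. Another is any bounded i.i.d. field with nonatomic law.

**Theorem A.1.** For almost every $(\lambda,\zeta)\in\mathbb R^2$, almost surely, both wave operators for
$$H=H_0+\chi(\zeta+\lambda v)\chi$$
have range $\operatorname{Ran}1_{[-2d,2d]}(H)$. In particular, $H$ is purely absolutely continuous in $[-2d,2d]$.

*Proof.* **Step 1: reduction.** On $\operatorname{Ran}\chi$, the operator $\chi(H_0-z)^{-1}\chi$ is the Fourier multiplier $m(z-2\sum_j\cos k_j)$, where $m(z)+1/m(z)=-z$ and $|m|<1$. In particular, $\chi$ is $H_0$-smooth.

The operators $\Omega_\zeta$, with $J=1$, exist by Cook's method [JL1]. Lemma 6.1 follows directly from smoothness and (6.1). Steps 1–3 of Section 6.2 then prove Proposition 4.1(a), with $\Theta$ acting on $\operatorname{Ran}\chi$.

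The boundary layer is cyclic and $H$ is real. By Fubini's theorem, it therefore suffices to show the following: for each $|E|<2d$, we have $\Pi(E)=0$ almost surely for all but countably many $\lambda$.

Write the multiplier $1/m$ at $E+i0$ as $K-iB$. Here $K$ and $B$ are bounded self-adjoint convolution operators, with $B\ge0$ and $B\ne0$. Then
$$M=(K+\lambda v-iB-i)^{-1}.$$
The trace $\tau(X)=\mathbb E\langle\delta_0,X\delta_0\rangle$ is finite, so Lemma 5.3 applies. It shows that $\operatorname{Ran}\Pi$ lies in $\ker B$ and is invariant under $K+\lambda v$. For $\lambda\ne0$ and every $n$, it is therefore contained in $\ker Q_n(1/\lambda)$, where
$$Q_n(\varepsilon)=\sum_{j=0}^n(v+\varepsilon K)^jB^2(v+\varepsilon K)^j.$$
Let $\nu_n(\varepsilon)$ be the trace of the projection onto $\ker Q_n(\varepsilon)$.

**Step 2: infinite coupling.** The space $\bigcap_n\ker Q_n(0)$ is invariant under $v$. Since the values of $v$ are distinct, it is spanned by vectors $\delta_l$. None of these lies in $\ker B$. Hence $\nu_n(0)\to0$.

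**Step 3: finite coupling.** Fix $n$ and $\eta>0$, and let $e=1_{[\eta,\infty)}(Q_n(0))$. On $\operatorname{Ran}e$, the polynomial $eQ_n(\varepsilon)e$ has an invertible constant term. For $\varepsilon\ne0$, its kernel embeds in the eigenspace at $1/\varepsilon$ of a fixed companion matrix of covariant operators.

Eigenspaces for distinct eigenvalues are independent, so their traces have finite sum. The kernel is therefore zero for all but countably many $\varepsilon$. For such $\varepsilon$, the space $\ker Q_n(\varepsilon)$ meets $\operatorname{Ran}e$ trivially, and so $\nu_n(\varepsilon)\le\tau(1-e)$.

Letting $\eta\to0$ along a sequence gives $\nu_n(\varepsilon)\le\nu_n(0)$ outside a countable set. By Step 2, $\tau(\Pi)=0$ for all but countably many $\lambda$. ∎
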